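\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Bad}{\operatorname{Bad}}

\title[Exact Schreier decorations for non-invariant measures]{Exact Schreier decorations and K\H{o}nig's line coloring Theorem for non-invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The measurable versions of Petersen's $2$-factor theorem and of K\H{o}nig's line coloring theorem hold approximately for every measure, but fail for some graphings.
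We show that they hold exactly, for every Borel probability measure, on every bounded degree Borel graph that carries a Ponzi flow. For K\H{o}nig's theorem we assume a Borel bipartition.
In particular, a $2\Delta$-regular Borel graph has a measurable Schreier decoration if it has no invariant mean, if the measure is ergodic and stationary but not invariant, or if the graph is hyperfinite with non-amenable components.
It follows that every non-unimodular quasi-transitive $2\Delta$-regular graph has a factor of iid Schreier decoration.
\end{abstract}

\maketitle

\section{Introduction}

K\H{o}nig's line coloring theorem says that a finite bipartite graph of maximum degree $\Delta$ has a proper edge coloring with $\Delta$ colors.
A close relative is Petersen's theorem that a finite $2\Delta$-regular graph has a \emph{Schreier decoration}.
This is an orientation together with a $\Delta$-coloring of the edges in which each vertex has one incoming and one outgoing edge of each color.
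It turns the graph into a Schreier graph of the free group $F_\Delta$.

Neither theorem survives the requirement of measurability.
Laczkovich~\cite{Lacz} found a $2$-regular counterexample, and Kun~\cite{Kun} found acyclic, measurably bipartite counterexamples of every degree.
Several weaker statements are true.
T\'oth~\cite{Toth} showed that a $2\Delta$-regular graphing can be decorated after passing to an extension.
Greb\'ik~\cite{Grebik} showed that both theorems hold for an arbitrary Borel probability measure if errors are allowed on a set of measure $\epsilon$, and in~\cite{GrebikVizing} that there is always a measurable proper edge coloring with $\Delta+1$ colors.
Exact decorations have been constructed on special graphs, such as Euclidean lattices~\cite{BHT1}.
For general measures, the exact result closest to ours is due to Bernshteyn, Bowen and Weilacher~\cite{BBW}.
They prove that if all degrees on one side of a bipartite Borel graph exceed all degrees on the other side, then a Borel matching covers almost all of the first side.

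The counterexamples of Laczkovich and Kun preserve a measure.
In this paper we show that some form of invariance is present in every counterexample.
Once it is absent, the approximate theorems of~\cite{Grebik} become exact, with no additional color.

We use the notation of~\cite{Grebik}.
A \emph{Borel graph} $\G=(V,\mathcal{B},E)$ consists of a standard Borel space $(V,\mathcal B)$ and a symmetric irreflexive Borel set $E\subseteq V\times V$.
All graphs have bounded degree, and $\Delta(\G)$ is the maximum degree.
An \emph{orientation} is a Borel set $S\subseteq E$ that contains exactly one of $(u,v)$ and $(v,u)$ for each edge.
It is \emph{balanced} if the in-degree of every vertex equals its out-degree.
A set of vertices is \emph{$\G$-invariant} if it is a union of components.
We say that $\G$ has a \emph{$\mu$-measurable} coloring, orientation or decoration if its restriction to some $\G$-invariant $\mu$-conull Borel set has a Borel one.

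\begin{definition}
A \emph{flow} on $\G$ is a bounded Borel function $f:E\to\mathbb{R}$ with $f(u,v)=-f(v,u)$.
Its net inflow at $v$ is
$$\partial f(v)=\sum_{u:(u,v)\in E}f(u,v).$$
We call $f$ a \emph{Ponzi flow} if $\partial f\ge 0$ everywhere and every infinite component contains a vertex with $\partial f>0$.
\end{definition}

The name comes from the Ponzi schemes of Block and Weinberger~\cite{BW92}.
Unlike them, we ask for no uniform lower bound on $\partial f$.

\begin{theorem}\label{th:main}
Let $\G=(V,\mathcal{B},E)$ be a bounded degree Borel graph that has a Ponzi flow, and let $\mu$ be any Borel probability measure on $V$.
\begin{itemize}
\item[(I)] If $\G$ has a Borel bipartition, then it has a $\mu$-measurable proper edge coloring with $\Delta(\G)$ colors.
Here the flow is needed only on the $\Delta(\G)$-regular components.
\item[(II)] If all degrees are even, then $\G$ has a $\mu$-measurable balanced orientation.
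\item[(III)] If $\G$ is $2\Delta$-regular, then it has a $\mu$-measurable Schreier decoration.
\end{itemize}
\end{theorem}

The hypothesis is met in the standard situations where invariance fails.
An \emph{invariant mean} for $(\G,\mu)$ is a finitely additive probability measure on $\mathcal B$ that vanishes on $\mu$-null sets and is preserved by every partial Borel injection that moves points along edges.
A measure on a regular graph is \emph{stationary} if it is preserved by one step of the simple random walk.
A component is \emph{non-amenable} if its edge-isoperimetric constant is positive.

\begin{theorem}\label{th:cases}
Let $\mu$ be a quasi-invariant probability measure for a bounded degree Borel graph $\G$.
Then \textup{(I)--(III)} hold for $\G$ and $\mu$ under each of the following assumptions:
\begin{itemize}
\item[(a)] $(\G,\mu)$ has no invariant mean,
\item[(b)] $\G$ is regular, and $\mu$ is ergodic and stationary but not invariant,
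\item[(c)] $\G$ is $\mu$-hyperfinite and its components are non-amenable.
\end{itemize}
\end{theorem}

Thus a $2\Delta$-regular Borel graph with an ergodic stationary measure is a graphing, or else it is almost everywhere the Schreier graph of a Borel action of $F_\Delta$.
In case (c), part (I) removes the extra color from the theorem of Bowen and Weilacher~\cite{BoWe} on hyperfinite bipartite graphs, provided that the bipartition is Borel.

T\'oth~\cite{Toth} asked which unimodular graphs can be decorated as a factor of iid; see also~\cite{BHT1,BHT2}.
For non-unimodular quasi-transitive graphs, the corresponding question has a complete answer.

\begin{corollary}\label{cor:fiid}
Let $G$ be a connected locally finite graph and let $\Gamma\le\operatorname{Aut}(G)$ be closed, quasi-transitive and non-unimodular.
If $G$ is $2\Delta$-regular, then it has a $\Gamma$-factor of iid Schreier decoration.
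If $G$ is bipartite and $\Gamma$ preserves the two sides, then $G$ has a $\Gamma$-factor of iid proper edge coloring with $\Delta(G)$ colors.
\end{corollary}

Theorem~\ref{th:main} also says something about graphs without Ponzi flows, including graphings: the errors of an approximate decoration can be placed wherever we like.

\begin{corollary}\label{cor:errors}
Let $\G$ be a $2\Delta$-regular Borel graph, $\mu$ a Borel probability measure, and $A$ a Borel set that meets every infinite component.
Then there are an orientation and a Borel $\Delta$-coloring of the edges that satisfy the condition for a Schreier decoration at $\mu$-almost every vertex outside $A$.
\end{corollary}

Since $A$ can have arbitrarily small measure, this contains the approximate Schreier decorations of~\cite{Grebik}.

The difficulty in (I) and (III) is that one cannot just remove measurable perfect matchings one by one.
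The last two color classes form a $2$-regular graph, whose lines need not be measurably $2$-colorable.
We therefore remove subgraphs that satisfy degree \emph{inequalities}.
The slack in an inequality can be moved along a finite directed path, and a Baire category argument uses this to deliver slack to every infinite component that remains.
The inequalities are turned into equalities only at the end, in a purely Borel way.

Two ingredients adapt known ideas.
Our rounding procedure (Lemma~\ref{lm:auction}) is a version of the auction and push-relabel algorithms~\cite{Bertsekas,GT}, with prices weighted by the Radon--Nikodym cocycle.
It differs from the augmenting path method of~\cite{LN,Thornton} and from the randomized construction of~\cite{BBW}.
The nested subgraphs in Lemma~\ref{lm:chain} encode the condition on preference orders in Galvin's theorem~\cite{Galvin}.
Part (II) is the easy part of Theorem~\ref{th:main}; balanced orientations are also among the applications in~\cite{BBW}.

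\section{Preliminaries}

All choices among finitely many options are made in a Borel way, using the Lusin--Novikov theorem \cite[Theorem~18.10]{Kec} and a Borel linear order.
In particular, theorems about finite graphs can be applied on the finite components.
A set is \emph{$k$-sparse} if its points are at mutual distance at least $k$.
For every $k$, the vertex set is a finite union of $k$-sparse Borel sets \cite[Proposition~4.6]{KST}.
We also use the marker lemma \cite[Lemma~6.7]{KM}: a countable Borel equivalence relation with infinite classes has a decreasing sequence of Borel sets that meet every class and have empty intersection.

A measure $\mu$ is \emph{quasi-invariant} if the union of the components that meet a null set is null.
Every Borel probability measure is absolutely continuous with respect to a quasi-invariant one \cite[Proposition~3.2]{GP}.
So we may assume in the proofs that $\mu$ is quasi-invariant, and we discard invariant null sets without comment.
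Quasi-invariance passes to Borel subgraphs.

Let $\rho$ be the Radon--Nikodym cocycle of $\mu$; see \cite[Section~8]{KM}.
Informally, $\rho(w,v)$ is the mass of $w$ divided by the mass of $v$.
We have $\rho(w,v)\rho(v,w)=1$, and every non-negative Borel function $F$ on pairs from a common component satisfies
\begin{equation}\label{eq:mtp}
\int\sum_w F(v,w)\,d\mu(v)=\int\sum_w F(w,v)\rho(w,v)\,d\mu(v).
\end{equation}
Let $B_r(A)$ be the $r$-neighborhood of $A$.
By \eqref{eq:mtp}, $\mu(B_r(A))$ is at most the integral over $A$ of the integrable function $v\mapsto\sum_{w\in B_r(v)}\rho(w,v)$.
Hence, for fixed $r$,
\begin{equation}\label{eq:balls}
\mu(A_n)\to 0\quad\text{implies}\quad\mu(B_r(A_n))\to 0.
\end{equation}

\begin{claim}\label{cl:ray}
If some Borel set meets every infinite component of $\G$ in a finite non-empty set, then $\G$ has a Ponzi flow.
\end{claim}
\begin{proof}
Select a vertex $z_0$ in each infinite component.
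Let $z_{i+1}$ be the least neighbor of $z_i$ such that $z_0,\dots,z_{i+1}$ extends to arbitrarily long geodesics.
Such a neighbor exists by local finiteness.
Put $f(z_{i+1},z_i)=-f(z_i,z_{i+1})=1$, and $f=0$ elsewhere.
Then $\partial f$ is $1$ at the selected vertices and $0$ at all others.
\end{proof}

A \emph{fractional orientation} is a Borel function $x:E\to[0,1]$ with $x(u,v)+x(v,u)=1$.
Its in-degree is $d^-_x(v)=\sum_u x(u,v)$.
We write $d^-_S$ for the in-degree in an orientation $S$.

\begin{claim}\label{cl:spread}
Let $b:V\to\mathbb{Z}$ be Borel.
Suppose that a fractional orientation $x$ has values in $(0,1)$ and satisfies $d^-_x\ge b$, with strict inequality somewhere in each component.
Then some fractional orientation $x'$ satisfies $d^-_{x'}>b$ everywhere.
\end{claim}
\begin{proof}
Let $Z=\{d^-_x>b\}$ and let $D\ge1$ bound the degrees.
For $v\notin Z$ choose a neighbor $p(v)$ that is closer to $Z$.
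Put $t=d^-_x-b$ on $Z$.
By induction on the distance from $Z$, put
$$t(v)=\min\{t(p(v))/(2D),\ x(v,p(v))\}>0 .$$
For each $v\notin Z$, increase $x(p(v),v)$ and decrease $x(v,p(v))$ by $t(v)$.
Every vertex $v$ loses at most $t(v)/2$ to its neighbors, so $d^-_{x'}(v)-b(v)\ge t(v)/2$.
\end{proof}

\section{Orientations with surplus}

In this section $b:V\to\mathbb{Z}$ is a bounded Borel function.
An orientation $S$ is \emph{admissible} if $d^-_S\ge b$ almost everywhere.
A vertex $v$ is a \emph{surplus vertex} of $S$ if $d^-_S(v)>b(v)$.

The \emph{double} $\D(S)$ is the bipartite Borel graph on $V\times\{\inn,\out\}$ with an edge between $(u,\out)$ and $(v,\inn)$ for each $(u,v)\in S$.
We call $(v,\inn)$ and $(v,\out)$ the \emph{copies} of $v$.
We equip $\D(S)$ with the product $\tilde\mu$ of $\mu$ and the uniform measure on $\{\inn,\out\}$.
The goal of the section is the following statement.

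\begin{proposition}\label{pr:key}
Suppose that $\G$ and $b$ satisfy the assumptions of Claim~\ref{cl:spread}.
Then, after discarding a null set, there are an admissible orientation $S$ and a flow $g$ on $\D(S)$ with $\partial g\ge0$ such that every infinite component of $\D(S)$ contains a copy of a surplus vertex or a point with $\partial g>0$.
\end{proposition}

We first construct some admissible orientation, and then improve it twice.

\begin{lemma}\label{lm:auction}
Suppose that a fractional orientation $x$ satisfies $d^-_x>b$ everywhere.
Then there is an admissible orientation whose set of surplus vertices is not null.
\end{lemma}
\begin{proof}
Put $s=d^-_x-b$, let $D\ge 1$ bound the degrees, and fix $\delta>0$ with $\delta D<\int s\,d\mu$.
Let $(A_n)$ be a sequence of independent Borel sets such that each vertex lies in infinitely many of them.
We define orientations $S_n$ and Borel \emph{prices} $\pi_n:V\to[1,1+n\delta]$.
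Let $\pi_0=1$, and choose $S_0$ so that $\rho(w,v)\ge1$ for all $(v,w)\in S_0$.

At step $n$, every $v\in A_n$ with $d^-_{S_n}(v)<b(v)$ acts as follows.
If there is an edge $(v,w)\in S_n$ with $\pi_n(v)>\rho(w,v)\pi_n(w)$, then $v$ reverses one such edge.
Otherwise $v$ raises its price by $\delta$.
No two acting vertices are adjacent, so this defines $S_{n+1}$ and $\pi_{n+1}$.

Two properties hold for all $n$:
\begin{enumerate}
\item $\pi_n(v)\le\rho(w,v)\pi_n(w)+\delta$ whenever $(v,w)\in S_n$,
\item $d^-_{S_n}(v)\le b(v)$ whenever $\pi_n(v)>1$.
\end{enumerate}
For (1), note that a newly reversed edge satisfies the inequality even without $\delta$, and that a vertex raises its price only when all its outgoing edges do so.
Raising the price at the head of an edge does no harm.
For (2), note that a vertex raises its price or gains an incoming edge only when its in-degree is below $b$, and that it gains one edge at a time.

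For every $v$ we have
$$d^-_x(v)-d^-_{S_n}(v)=\sum_{w:(v,w)\in S_n}x(w,v)-\sum_{u:(u,v)\in S_n}x(v,u).$$
Multiply by the bounded function $\pi_n$, integrate, and apply \eqref{eq:mtp} to the second sum.
Using (1), we get
$$\int\pi_n\,(d^-_x-d^-_{S_n})\,d\mu=\int\sum_{w:(v,w)\in S_n}x(w,v)\big(\pi_n(v)-\rho(w,v)\pi_n(w)\big)\,d\mu(v)\le\delta D.$$
By (2) we have $\pi_n(d^-_{S_n}-b)\le(d^-_{S_n}-b)^+$, and therefore
\begin{equation}\label{eq:prices}
\int\pi_n\, s\,d\mu\le\delta D+\int(d^-_{S_n}-b)^+\,d\mu .
\end{equation}

The right side of \eqref{eq:prices} is bounded in $n$, and $s>0$.
By monotone convergence, $\lim\pi_n$ is finite almost everywhere.
So, after discarding a null set, the price of each vertex is eventually constant.
Once the prices at both ends of an edge are constant, that edge is reversed at most once more.
Thus $S_n$ converges pointwise to an orientation $S$.

A vertex with $d^-_S(v)<b(v)$ would act infinitely often, which is impossible.
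So $S$ is admissible.
Finally, \eqref{eq:prices} and bounded convergence give
$$\int(d^-_S-b)^+\,d\mu\ge\int s\,d\mu-\delta D>0.\qedhere$$
\end{proof}

Let $W_\ell(S)$ be the set of vertices from which an $S$-directed path of length at most $\ell$ leads to a surplus vertex.
Paths of length $0$ are allowed.
Put $N(S)=V\setminus\bigcup_\ell W_\ell(S)$.

\begin{lemma}\label{lm:reach}
Under the assumption of Lemma~\ref{lm:auction}, there is an admissible orientation $S$ with $\mu(N(S))=0$.
\end{lemma}
\begin{proof}
We start with an observation.
Let $N$ be a non-null Borel set, and direct all edges between $N$ and $V\setminus N$ into $N$.
Then the edges inside $N$ can be oriented so that almost every vertex of $N$ has in-degree at least $b$, with strict inequality on a non-null set.
Indeed, let $b'(v)$ be $b(v)$ minus the number of neighbors of $v$ outside $N$.
The restriction of $x$ to the graph induced on $N$ has in-degrees greater than $b'$, so Lemma~\ref{lm:auction} applies to that graph.

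Call an admissible orientation $S'$ an \emph{improvement} of $S$ if it agrees with $S$ on every edge with an endpoint outside $N(S)$.
A directed path that ends at a surplus vertex of $S$ avoids $N(S)$.
Hence $N(S')\subseteq N(S)$, and an improvement of $S'$ is an improvement of $S$.

Let $S_0$ be admissible.
Given $S_n$, choose an improvement $S_{n+1}$ for which $\mu(N(S_{n+1}))$ is within $2^{-n}$ of the infimum over all improvements of $S_n$.
Put $N=\bigcap_nN(S_n)$.
The direction of each edge with an endpoint outside $N$ is eventually constant.
If its other endpoint is in $N$, then it eventually points into $N$, because no $S_n$-edge leaves $N(S_n)$.

If $N$ is null, then the limit orientation is as required.
Otherwise use the observation to extend the limit to the edges inside $N$.
The result $S$ is an improvement of every $S_n$ and satisfies $\mu(N(S))<\mu(N)$.
This contradicts the choice of $S_{n+1}$ for large $n$.
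\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Let $\OO$ be the set of admissible orientations, identified modulo null sets.
Let the distance between $S$ and $S'$ be the measure of the set of vertices incident with an edge on which they differ.
This metric is complete by the Borel--Cantelli lemma.

Let $\Bad(S)$ be the union of the infinite components of $\D(S)$ that contain no copy of a surplus vertex, and put $\beta(S)=\tilde\mu(\Bad(S))$.
If a point lies outside $N(S)$, or outside $\Bad(S)$, then this is witnessed by the restriction of $S$ to a finite ball.
So by \eqref{eq:balls}, if $S_n\to S$, then
\begin{equation}\label{eq:usc}
\mu\big(N(S_n)\setminus N(S)\big)\to0\qquad\text{and}\qquad\tilde\mu\big(\Bad(S_n)\setminus\Bad(S)\big)\to0 .
\end{equation}
In particular, $\beta$ and $S\mapsto\mu(N(S))$ are upper semicontinuous.

The set $\OO^*=\{S\in\OO:\mu(N(S))=0\}$ is therefore $G_\delta$.
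It is non-empty by Claim~\ref{cl:spread} and Lemma~\ref{lm:reach}, and it is a Baire space.
For rational $q$, the set $\{\beta\ge q\}$ is closed in $\OO^*$, so its boundary is nowhere dense.
Fix $S\in\OO^*$ outside all these boundaries.
Then
\begin{equation}\label{eq:lsc}
\liminf_n\beta(S_n)\ge\beta(S)\quad\text{whenever }S_n\to S\text{ in }\OO^*.
\end{equation}

Write $\widetilde W_\ell=W_\ell(S)\times\{\inn,\out\}$.
Fix $\ell$, and let $B\subseteq\Bad(S)$ be the union of the components of $\D(S)$ in $\Bad(S)$ that meet $\widetilde W_\ell$ in an infinite set.
We show that $B$ is null.
Suppose that it is not.

By the marker lemma there are decreasing Borel sets $M_n\subseteq B\cap\widetilde W_\ell$ with empty intersection, each of which meets every component of $\D(S)$ in $B$.
Let $Y_n$ be the projection of $M_n$ to $V$, so that $\mu(Y_n)\to0$.
Partition $V$ into $(2\ell+1)$-sparse Borel sets $V_1,\dots,V_K$.
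For $y\in W_\ell(S)$ choose a directed path
$$Q_y=(q_0(y),q_1(y),\dots,q_{m(y)}(y)),\qquad m(y)\le\ell,$$
from $q_0(y)=y$ to a surplus vertex.
For fixed $n$ and $k$, the paths $Q_y$ with $y\in Y_n\cap V_k$ are vertex disjoint.

For $0\le j\le\ell$, define $S_{n,k,j}$ from $S$ as follows.
For every $y\in Y_n\cap V_k$ with $m(y)\ge j$, reverse the part of $Q_y$ from $q_j(y)$ to its end.
This moves one unit of in-degree from the last vertex of $Q_y$ to $q_j(y)$.
So $S_{n,k,j}$ is admissible, and each such $q_j(y)$ is a surplus vertex of it.

Moreover, $S_{n,k,j}\in\OO^*$.
To see this, follow an $S$-directed path to a surplus vertex.
If it meets no reversed segment, then it is unaffected.
Otherwise leave it at the first meeting, and follow the reversed segment to $q_j(y)$.

Now let $z\in B$ and fix $n$.
The component of $z$ in $\D(S)$ contains a copy of a vertex in $Y_n\cap V_k$ for some $k$.
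Walk in $\D(S)$ from $z$ to this copy, and stop at the first point that is a copy of a vertex of some $Q_y$ with $y\in Y_n\cap V_k$.
Say that we stop at a copy of $q_j(y)$.
Every edge that we have used has an endpoint outside all these paths, so it has the same direction in $S_{n,k,j}$.
Hence $z$ is connected in $\D(S_{n,k,j})$ to a copy of a surplus vertex, that is, $z\notin\Bad(S_{n,k,j})$.

It follows that for every $n$, one of the $K(\ell+1)$ orientations $S_{n,k,j}$, call it $S_n$, satisfies
$$\tilde\mu\big(B\setminus\Bad(S_n)\big)\ge\theta:=\frac{\tilde\mu(B)}{K(\ell+1)}.$$
The number $\theta>0$ does not depend on $n$.
All reversed edges lie in $B_\ell(Y_n)$, so $S_n\to S$ by \eqref{eq:balls}.
By \eqref{eq:usc} we get $\limsup_n\beta(S_n)\le\beta(S)-\theta$, contradicting \eqref{eq:lsc}.

So, after discarding a null set, every component in $\Bad(S)$ meets each $\widetilde W_\ell$ in a finite set.
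Since $S\in\OO^*$, this set is non-empty for some $\ell$.
Take the least such $\ell$ in each component.
Claim~\ref{cl:ray} now gives a Ponzi flow $g$ on $\Bad(S)$, which we extend by zero.
\end{proof}

\section{Exact K\H{o}nig's line coloring Theorem}

Let $\HH$ be a bounded degree Borel graph with a Borel bipartition $(L,R)$.
We say that $\HH$ has \emph{type $d$} if all degrees in $L$ are at least $d$ and all degrees in $R$ are at most $d$.
We say that it is \emph{loose of type $d$} if, in addition, there is a flow $f$ with $\partial f\ge0$ such that every infinite component contains a vertex $v$ with $\deg(v)\ne d$ or $\partial f(v)>0$.

\begin{lemma}\label{lm:step}
Let $d\ge2$ and let $\HH$ be loose of type $d$.
Then, after discarding a null set, $\HH$ has a spanning Borel subgraph that is loose of type $d-1$.
\end{lemma}
\begin{proof}
We identify an orientation $S$ of $\HH$ with the spanning subgraph $\HH_S$ of the edges that point into $L$.
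Put $b(u)=d-1$ for $u\in L$, and $b(v)=\deg(v)-(d-1)$ for $v\in R$.
Then $\HH_S$ has type $d-1$ if and only if $d^-_S\ge b$.
In that case the surplus vertices are exactly those whose degree in $\HH_S$ is not $d-1$.

Let $f$ witness that $\HH$ is loose.
For an edge with $u\in L$ and $v\in R$ put
$$x(v,u)=\frac{d-1}{d}+\varepsilon f(v,u),\qquad x(u,v)=\frac1d+\varepsilon f(u,v),$$
where $\varepsilon>0$ is small enough for these values to lie in $(0,1)$.
On both sides of the bipartition we have
$$d^-_x-b=\frac{d-1}{d}\,|\deg-d|+\varepsilon\,\partial f\ge0 .$$

On a finite component, the integrality of network flows gives an orientation with $d^-_S\ge b$.
On the union of the infinite components, Proposition~\ref{pr:key} applies and gives $S$ and $g$.
The set $(L\times\{\inn\})\cup(R\times\{\out\})$ is a union of components of $\D(S)$, and the graph induced on it is a copy of $\HH_S$.
So the restriction of $g$ witnesses that $\HH_S$ is loose of type $d-1$.
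\end{proof}

The next lemma involves no measure.

\begin{lemma}\label{lm:chain}
Let $\HH_1\subseteq\dots\subseteq\HH_d$ be bounded degree Borel graphs with a common vertex set and Borel bipartition $(L,R)$.
Suppose that $\HH_k$ has type $k$ for every $k$.
Then $\HH_d$ contains $d$ pairwise disjoint Borel matchings, each of which covers $L$.
\end{lemma}
\begin{proof}
We use induction on $d$, starting with the empty statement for $d=0$.
The induction hypothesis gives a proper partial Borel edge coloring of $\HH_d$ in which every vertex of $L$ sees each of the colors $1,\dots,d-1$.
For each $u\in L$ choose an uncolored edge $e_u$ at $u$.
Split these edges into finitely many Borel matchings.
We color the matchings one after another with colors from $\{1,\dots,d\}$, recoloring other edges as we go.
Throughout, the coloring stays proper, every $u\in L$ sees $1,\dots,d-1$, and $u$ sees $d$ if and only if $e_u$ is colored.

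Let $F$ be the current matching.
Degrees in $R$ are at most $d$, so the endpoint in $R$ of an uncolored edge misses some color.
First give the color $d$ to each edge of $F$ whose endpoint in $R$ misses $d$.
The endpoints in $R$ of the remaining edges of $F$ all see $d$.

For $j=1,\dots,d-1$ in turn, let $F_j$ consist of the uncolored edges of $F$ whose endpoint in $R$ misses $j$.
For such an endpoint $v$, let $P_v$ be its component in the graph of edges colored $j$ or $d$.
This is a finite or one-way infinite path that starts at $v$ with color $d$.
It enters $L$ only along edges of color $d$.
Hence it contains no $u\in L$ with $e_u$ uncolored.
It cannot end in $L$, because all vertices of $L$ see $j$.
If it is finite, then it ends at a vertex of $R$ that sees $j$ and misses $d$.
In particular, the paths $P_v$ are pairwise disjoint, and none of them ends on an uncolored edge of $F$.

Exchange $j$ and $d$ on all these paths, and then give the color $d$ to the edges of $F_j$.
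This is a Borel operation that preserves our conditions.
It does not change the colors seen at the endpoints of the edges of $F$ that are still uncolored.
So all of $F$ is colored after the step $j=d-1$.
When all the matchings are done, every vertex of $L$ sees all $d$ colors.
\end{proof}

\begin{theorem}\label{th:matchings}
Let $\HH$ be loose of type $d\ge 1$ and let $\mu$ be a Borel probability measure on its vertex set.
Then $\HH$ has $d$ pairwise disjoint $\mu$-measurable matchings, each of which covers $L$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lm:step} repeatedly to obtain $\HH=\HH_d\supseteq\dots\supseteq\HH_1$, and then apply Lemma~\ref{lm:chain}.
\end{proof}

For simple graphs of bounded degree this strengthens the matching theorem of~\cite{BBW} quoted in the introduction.
If all degrees are at least $d$ in $L$ and less than $d$ in $R$, then we get $d$ disjoint matchings instead of one.

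\begin{proof}[Proof of Theorem~\ref{th:main}~(I)]
Let $(L,R)$ be the bipartition.
We may assume that $\Delta=\Delta(\G)\ge2$.
Attach $\Delta-\deg(u)$ new leaves to each $u\in L$, and add them to $R$.
The new graph has type $\Delta$.
Each of its components contains a vertex of degree less than $\Delta$, or is a $\Delta$-regular component of $\G$.
So it is loose, as witnessed by the Ponzi flow on the regular components.
Every vertex of $L$ now has degree exactly $\Delta$, so the matchings from Theorem~\ref{th:matchings} partition the edges.
\end{proof}

\section{Exact balanced orientation}

\begin{proof}[Proof of Theorem~\ref{th:main}~(II)]
Finite components have Euler tours, so assume that all components are infinite.
Let $f$ be a Ponzi flow.
Put $b=\deg/2$ and $x=\frac12+\varepsilon f$ for a small $\varepsilon>0$.
Claim~\ref{cl:spread} and Lemma~\ref{lm:auction} give an orientation with $d^-_S\ge\deg/2$.

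At each vertex $v$, pair the outgoing edges with distinct incoming edges.
An even number $2m(v)$ of incoming edges is left unpaired.
Start from such an edge and follow the pairings backwards.
This never stops, since every outgoing edge is paired.
We obtain pairwise edge disjoint infinite trails, $2m(v)$ of which end at $v$.
Reversing $m(v)$ of these for every $v$ balances the orientation.
\end{proof}

\section{Exact Schreier decoration}

In a finite graph one first fixes a balanced orientation and then applies K\H{o}nig's theorem to its double.
In the measurable setting an arbitrary balanced orientation will not do, since its double need not have a Ponzi flow.
Instead we color the double of an unbalanced orientation, and balance it afterwards.

\begin{proof}[Proof of Theorem~\ref{th:main}~(III)]
By Petersen's theorem we may assume that all components are infinite.
Let $f$ be a Ponzi flow.
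Apply Proposition~\ref{pr:key} with $b=\Delta$ and $x=\frac12+\varepsilon f$.
In the resulting orientation $S$, in-degrees are at least $\Delta$ and out-degrees are at most $\Delta$.
Both inequalities are strict at surplus vertices.
So $\D(S)$ is loose of type $\Delta$, with $L=V\times\{\inn\}$.

Theorem~\ref{th:matchings} gives $\Delta$ disjoint matchings that cover $L$.
Let $(\psi_i(v),\out)$ be the partner of $(v,\inn)$ in the $i$-th matching.
After discarding a null set, $\psi_1,\dots,\psi_\Delta:V\to V$ are Borel injections, and the pairs $\{v,\psi_i(v)\}$ are distinct edges of $\G$ for distinct $(v,i)$.

We now forget $S$.
Direct the edge $\{v,\psi_i(v)\}$ from $v$ to $\psi_i(v)$, and give both of its ends the label $i$.
Call the other edges \emph{free}.
Since $\G$ is $2\Delta$-regular, the number of free edges at $v$ equals the number of indices $i$ with $v\notin\psi_i(V)$.
Use these indices to label the ends of the free edges at $v$ bijectively.

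Consider a free edge $\{v,w\}$ with label $i$ at $v$ and label $j$ at $w$.
Name its endpoints so that $i\le j$, breaking ties in a Borel way.
Direct it from $v$ to $w$, and reverse all edges of the path
$$v,\ \psi_i(v),\ \psi_i^2(v),\ \dots$$
This path is infinite, because $\psi_i$ is injective and $v\notin\psi_i(V)$.
Different free edges give edge disjoint paths.
Let $S'$ be the orientation of $\G$ obtained by doing this for all free edges.

We claim that for every vertex $v$ and label $i$, exactly one incoming and one outgoing edge of $S'$ have the label $i$ at $v$.
If $v\in\psi_i(V)$, then the two $\psi_i$-edges at $v$ are either both reversed or both kept.
If $v\notin\psi_i(V)$, then $v$ has one $\psi_i$-edge and one free edge with label $i$.
The first of these was reversed exactly when the second points away from $v$.
This proves the claim.
In particular, $S'$ is balanced.

On every edge of $S'$, the label at the tail is at most the label at the head.
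Let $\HH_k\subseteq\D(S')$ consist of the edges whose label at the head is at most $k$.
In $\HH_k$, each point $(v,\inn)$ has degree $k$.
Each point $(v,\out)$ has degree at most $k$, because its edges have distinct labels at $v$, all at most $k$.
So $\HH_k$ has type $k$, and $\HH_\Delta=\D(S')$ is $\Delta$-regular.
Lemma~\ref{lm:chain} gives a Borel proper edge coloring of $\D(S')$ with $\Delta$ colors.
Together with $S'$, this is a Schreier decoration of $\G$.
\end{proof}

\section{Constructing Ponzi flows}

\begin{proof}[Proof of Theorem~\ref{th:cases}]
In each case we find a Ponzi flow on an invariant conull set.

(a) Suppose that no flow has $\operatorname{ess\,inf}\partial f>0$.
Then the subspace $\{\partial f:f\text{ is a flow}\}$ of $L^\infty(\mu)$ is disjoint from the open convex cone $\{h:\operatorname{ess\,inf}h>0\}$.
The Hahn--Banach theorem gives a positive functional $m$ with $m(1)=1$ that vanishes on this subspace.
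Let $\psi:A\to V$ be a Borel injection that moves points along edges.
Sending one unit from each $v\in A$ to $\psi(v)$ defines a flow with $\partial f=1_{\psi(A)}-1_A$.
So $A\mapsto m(1_A)$ is an invariant mean, contrary to the assumption.

(b) We use the logarithm of the cocycle, as in the work of Benjamini and Curien~\cite{BC}.
Let $D$ be the degree.
By \eqref{eq:mtp}, stationarity means that
$$\sum_{u:(u,v)\in E}\rho(u,v)=D$$
for almost every $v$.
In particular, $1/D\le\rho\le D$ on edges, so $f(u,v)=-\log\rho(u,v)$ is a flow.
By Jensen's inequality $\partial f(v)\ge0$, with equality only if $\rho(u,v)=1$ for all neighbors $u$ of $v$.
The union of the components on which $\partial f$ vanishes is an invariant set on which $\rho=1$.
It is not conull because $\mu$ is not invariant, so it is null by ergodicity.

(c) Split $V$ into countably many invariant Borel sets, on each of which the edge-isoperimetric constants are at least $1/k$ for some $k\in\mathbb N$.
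It is enough to find a Ponzi flow with $|f|\le1$ on each of these sets.
Let $C$ be a finite set of vertices.
By the max-flow min-cut theorem, there is a flow $f_C$ on the edges that meet $C$, with values in $\frac1k\mathbb{Z}\cap[-1,1]$, such that $\partial f_C=1/k$ on $C$.

Write the connectedness relation as an increasing union of finite Borel equivalence relations $F_n$.
Let $f_n$ equal $f_C$ on the edges inside each $F_n$-class $C$, and $0$ on the edges between classes.
For each $v$ we have $\partial f_n(v)=1/k$ for all large $n$.
The sequence $(f_n)$ is bounded in the Hilbert space with norm $\|f\|^2=\int\sum_wf(v,w)^2\,d\mu(v)$.
By weak compactness and Mazur's lemma, suitable convex combinations of its tails converge almost everywhere.
The limit is a flow with $|f|\le1$ and $\partial f=1/k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fiid}]
We first show that $G$ has a $\Gamma$-invariant flow with $\partial f>0$ everywhere.
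Let $o_1,\dots,o_t$ represent the orbits of vertices.
If there is no such flow, then separation in $\mathbb{R}^t$ gives a probability vector $(a_i)$ with $\sum_ia_i\,\partial f(o_i)=0$ for all invariant flows $f$.
Write $a(v)=a_i$ for $v\in\Gamma o_i$.

Let $(u,v)$ be an edge.
Applying this to $f=1_{\Gamma(u,v)}-1_{\Gamma(v,u)}$ gives
$$a(v)\,|\Gamma_vu|=a(u)\,|\Gamma_uv|,$$
where $\Gamma_v$ is the stabilizer of $v$.
Let $\lambda$ be a left Haar measure on $\Gamma$.
Since $|\Gamma_vu|=\lambda(\Gamma_v)/\lambda(\Gamma_u\cap\Gamma_v)$, we get $a(v)\lambda(\Gamma_v)=a(u)\lambda(\Gamma_u)$.
As $G$ is connected, $a(v)\lambda(\Gamma_v)$ is a positive constant.
So conjugate stabilizers have the same Haar measure, and $\Gamma$ is unimodular.
This is a contradiction.

Now let $\Omega$ be the set of injective labelings $V(G)\to[0,1]$, on which $\Gamma$ acts freely.
Put $V=(\Omega\times V(G))/\Gamma$.
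This is a standard Borel space, being the disjoint union of the quotients of $\Omega$ by the compact groups $\Gamma_{o_i}$.
Join $[\omega,u]$ to $[\omega,v]$ whenever $u$ and $v$ are adjacent in $G$.
For each $\omega$, the map $v\mapsto[\omega,v]$ is an isomorphism from $G$ onto a component of the resulting Borel graph $\G$.
The invariant flow descends to a Ponzi flow on $\G$, and a $\Gamma$-invariant bipartition descends to a Borel one.

Let $\mu$ be the law of $[\omega,o_1]$ for iid uniform labels $\omega$.
A $\mu$-measurable decoration or coloring of $\G$ pulls back to a $\Gamma$-equivariant measurable function of $\omega$ that is defined almost surely.
So Theorem~\ref{th:main} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:errors}]
We may assume that $\mu(V\setminus A)>0$.
Delete the vertices of $A$ but keep their edges.
At each loose end of an edge attach the root of a new infinite tree, in which every vertex has $2\Delta-1$ children.
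The resulting Borel graph is $2\Delta$-regular, and each of its infinite components contains a new tree.
Sending one unit along a ray towards the root in each new tree defines a Ponzi flow.
Apply Theorem~\ref{th:main}~(III) with $\mu$ conditioned on $V\setminus A$.
Then transfer the decoration to the edges of $\G$, extending it arbitrarily where it is undefined.
\end{proof}

\section{Remarks}

The null set in Theorem~\ref{th:matchings} cannot be avoided.
For every $d\ge3$, the determinacy method of Marks~\cite{Marks} yields bipartite Borel graphs with degrees at least $d$ in $L$ and at most $2$ in $R$ in which no Borel matching covers $L$; see \cite[Section~1.2]{BBW}.

If $\mu$ is invariant, then $\int\partial f\,d\mu=0$ for every flow.
So a graphing whose components are infinite has no Ponzi flow, in agreement with the examples of Laczkovich and Kun.
For regular graphings our method gives Corollary~\ref{cor:errors} but no exact decoration.
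In particular, it does not answer T\'oth's question for unimodular graphs.

Finally, the approximate K\H{o}nig theorem in~\cite{Grebik} assumes only that there are no odd cycles, whereas Theorem~\ref{th:main}~(I) assumes a Borel bipartition.
We do not know whether the weaker assumption is enough in the presence of a Ponzi flow.
Parts (II) and (III) need no assumption of this kind.

\end{document}
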